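\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Hyperk\"ahler manifolds without the resolution property}
\author{Claude}
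\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a coherent sheaf on a compact, simply connected hyperk\"ahler manifold need not be a quotient of a vector bundle. In the simplest case the manifold is a product of three K3 surfaces, so that Schuster's resolution theorem for surfaces does not extend to their products. The sheaf is the ideal of a threefold whose class is not a polynomial in Chern classes of vector bundles.

The factors are obtained by twisting a single Lagrangian fibration by three classes whose sum is zero. The Hodge theory of the factors, taken two at a time, forces a determinant of cohomology to have no zeros, and this constrains the Chern character of a vector bundle in every degree. All of our examples are reducible.
\end{abstract}

\maketitle
\tableofcontents

On a projective manifold, every coherent sheaf has a finite resolution by vector bundles. Whether such resolutions exist in the absence of an ample line bundle is an old problem; see \cite[Expos\'e II]{SGA6}, and \cite{Tot04} for its algebraic side. For compact complex manifolds, the work closest to ours is the following.
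\begin{itemize}
\item Schuster \cite{Sch82} proved that resolutions exist on all compact complex surfaces, algebraic or not.
\item Voisin \cite{Voi02} showed that they do not exist in general: on a very general complex torus of dimension at least three, the ideal of a point has none. The coherent sheaves on such tori were then studied in detail by Verbitsky \cite{Ver04}.
\item Chern classes and Riemann--Roch theorems for coherent analytic sheaves have accordingly been developed by methods that avoid global resolutions \cite{OTT85,Gri10,BSW23}.
\item Hyperk\"ahler manifolds, on the other hand, carry many stable bundles and reflexive sheaves that persist under non-algebraic deformations \cite{Ver96,Mar20}.
\end{itemize}

Voisin's argument rests on a shortage of Hodge classes, which makes every vector bundle on her tori an iterated extension of flat ones. By the Beauville--Bogomolov decomposition \cite{Bea83}, the only other source of non-algebraic compact K\"ahler manifolds with vanishing first Chern class is hyperk\"ahler geometry. There her argument is unavailable, since the tangent bundle already has nonzero second Chern class. In dimension two, moreover, resolutions do exist. This leaves two questions. Do resolutions exist on all simply connected hyperk\"ahler manifolds? And if they exist on two manifolds, do they exist on the product? To our knowledge neither had been decided. In this paper we answer both in the negative.

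Our counterexamples are products of three irreducible factors, and the proof uses this. We do not decide whether an \emph{irreducible} hyperk\"ahler manifold can fail to have resolutions.

The main result is Theorem \ref{theorem:Main}. Its mechanism is already visible for elliptic K3 surfaces, so we go through that case informally in \S\ref{section:Introduction}, which ends with a description of the other sections.

\section{Introduction}
\label{section:Introduction}

\subsection{Resolutions by vector bundles}

\subsubsection{}

Let $X$ be a compact complex manifold.

\begin{definition}
We say that $X$ has the \emph{resolution property} if every coherent sheaf on $X$ is a quotient of a holomorphic vector bundle.
\end{definition}

The local rings of $X$ being regular, this is the same as asking that every coherent sheaf have a finite resolution by vector bundles.

\subsubsection{}
\label{section:Consequences}

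The resolution property has three consequences that we will refer to.
\begin{itemize}
\item Every closed analytic subset $Z \subset X$ is the zero locus of a section of a vector bundle. Indeed, a surjection $E^\vee \to I_Z$ is such a section of $E$.
\item If $Z$ is irreducible, its class $[Z] \in H^\ast(X,\QQ)$ is a polynomial in Chern classes of vector bundles, because it is the leading term of $\ch(\cO_Z)$ \cite{AH62}.
\item Every closed submanifold of $X$ has the resolution property: push a sheaf forward to $X$, write it as a quotient of a vector bundle, and restrict.
\end{itemize}

\subsection{Three elliptic K3 surfaces}
\label{section:K3}

\subsubsection{}

Let $S \to \PP^1$ be an elliptic K3 surface with a section. Cut $S$ into pieces along an open cover of $\PP^1$, and glue the pieces back together by translations along the fibers. Following Kodaira \cite{Kod63}, one obtains in this way a family of elliptic K3 surfaces $S_t \to \PP^1$, with $t \in \CC$ and $S_0 = S$. They all have the same fibers, but for very general $t$ the surface $S_t$ has no multisection and is not algebraic.

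The smooth fibers of $S_t$ are torsors under those of $S$, and the parameter is additive: a point of $S_t$ and a point of $S_{t'}$ on corresponding smooth fibers have a sum in $S_{t+t'}$. If $t_1+t_2+t_3=0$, the equation
\begin{equation}
\label{eq:Sum}
x_1+x_2+x_3=0
\end{equation}
therefore makes sense for points $x_i \in S_{t_i}$ lying over the same general point of $\PP^1$. The closure of its set of solutions is a threefold $Z \subset S_{t_1}\times S_{t_2}\times S_{t_3}$.

\begin{theorem}
\label{theorem:K3}
For very general small $(t_1,t_2,t_3)$ with $t_1+t_2+t_3=0$, the ideal sheaf of $Z$ is not a quotient of a vector bundle, and $[Z]$ is not a polynomial in Chern classes of vector bundles. In particular, $S_{t_1}\times S_{t_2}\times S_{t_3}$ does not have the resolution property.
\end{theorem}

Each factor has the resolution property by Schuster's theorem. Hence the property is not stable under products.

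\subsubsection{Why the theorem holds.}

Any two of the three parameters are independent. Since a Hodge class of degree four involves at most two of the factors at a time, it cannot detect the relation among them.

Now view a vector bundle $E$ on the product as a family of bundles on a general fiber $C$ of $S_{t_3}$, parametrized by $Y = S_{t_1}\times S_{t_2}$. The unstable members of this family lie on a theta divisor in $Y$. The class of that divisor is computed from $\ch_2(E)$, and the independence of the parameters forces it to vanish. So the divisor is empty, and \emph{every} member of the family is semistable of degree zero. A section of such a bundle that vanishes at one point of $C$ vanishes on all of $C$. Equation \eqref{eq:Sum}, however, singles out one point of $C$ for each pair $(x_1,x_2)$ on the corresponding fibers, and so $Z$ cannot be cut out by a section.

\subsubsection{}

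The failure is not confined to a small part of the moduli space, nor to dimension six.

\begin{corollary}
\label{corollary:Density}
Every product of three K3 surfaces has arbitrarily small deformations that do not have the resolution property.
\end{corollary}

\begin{corollary}
\label{corollary:Dimensions}
For $d=6$ and for every $d \geq 8$, there is a simply connected compact K\"ahler manifold of dimension $d$ with trivial canonical bundle that does not have the resolution property. For even $d$ it can be chosen hyperk\"ahler.
\end{corollary}

\subsection{Factors of higher dimension}

In higher dimension, elliptic fibrations are replaced by Lagrangian ones. These can be twisted in the same way \cite{Mar14,Ver15a,AR21}, and no section is needed.

\begin{theorem}
\label{theorem:Higher}
Let $M$ be a projective irreducible hyperk\"ahler manifold with a Lagrangian fibration $M \to \PP^n$. Then $M\times M\times M$ has arbitrarily small hyperk\"ahler deformations that do not have the resolution property.
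\end{theorem}

\subsection{Outlook}

\subsubsection{}

Theorem \ref{theorem:Main} is more precise than the statements above. It shows that $Z$ is not even a component of the zero locus of a section, and that vector bundles do not generate the bounded derived category up to direct summands.

The tools in its proof are classical. Studying a bundle on an elliptic fibration through the jumps in the cohomology of its restrictions to the fibers is the method of spectral covers \cite{FMW99}, which was applied to non-algebraic elliptic fibrations in \cite{BM05,Ver05}. The description of semistability on a curve by the nonvanishing of a theta function is due to Faltings \cite{Fal93}. What we add is the configuration of three twists, on which the theta divisors have class zero although the subvariety $Z$ exists.

\subsubsection{Plan of the paper.}

In \S\ref{section:Twisting} we construct the twists and the subvariety $Z$. In \S\ref{section:Hodge} we make the words ``very general'' precise and work out what they imply for Hodge classes. The two results on vector bundles that we need are proved in \S\ref{section:Obstruction}, which closes with the full statement of the theorem. The proof is in \S\ref{section:Proof}.

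\subsubsection{A remark on terminology.}

Sheaves, bundles and sections are analytic unless we say otherwise. A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold admitting a holomorphic symplectic form. It is \emph{irreducible} if this form spans the space of holomorphic $2$-forms, and we count K3 surfaces among the irreducible ones. Semistability always means slope semistability.

\section{Twisting Lagrangian fibrations}
\label{section:Twisting}

From now on, $M$ is a projective irreducible hyperk\"ahler manifold of dimension $2n \geq 2$ with symplectic form $\sigma$, and
\[
\pi : M \longrightarrow B = \PP^n
\]
is a Lagrangian fibration: a surjective morphism with connected fibers whose smooth fibers are Lagrangian. The smooth fibers are then abelian varieties. We fix a very ample line bundle $H$ on $M$, and write
\[
\Lambda = H^2(M,\QQ), \qquad h = c_1(H), \qquad \ell = \pi^\ast c_1(\cO_B(1)).
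\]

\subsection{Translations}

For a local holomorphic $1$-form $a$ on $B$, define a holomorphic vector field $v_a$ by $\iota_{v_a}\sigma = \pi^\ast a$. Along a smooth fiber, $v_a$ is $\sigma$-orthogonal to the fiber and hence tangent to it. By continuity, the identities $d\pi(v_a)=0$ and $\sigma(v_a,v_{a'})=0$ hold everywhere. If $z_1,\dots,z_n$ are local coordinates on $B$, the Hamiltonian vector fields $v_{dz_1},\dots,v_{dz_n}$ therefore commute, and they are complete because $\pi$ is proper. Their flows define a holomorphic action
\[
T^\ast B \times_B M \longrightarrow M
\]
of the holomorphic cotangent bundle of $B$, which is by translations on each smooth fiber.

A $C^\infty$ form $a$ of type $(1,0)$ on an open set $U \subset B$ thus determines a diffeomorphism $\tau_a$ of $\pi^{-1}(U)$. It is holomorphic on each fiber, it is holomorphic if $a$ is, and $\tau_a\tau_{a'} = \tau_{a+a'}$.

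\begin{lemma}
\label{lemma:Translation}
$\tau_a^\ast\sigma = \sigma + \pi^\ast da$.
\end{lemma}

\begin{proof}
The maps $\tau_{ua}$, for $u \in \RR$, are the flow of the real vector field $w = v_a + \overline{v_a}$, where $v_a$ is defined pointwise as above. Since $\sigma$ is closed and $\iota_w\sigma = \pi^\ast a$, the Lie derivative of $\sigma$ along $w$ is $\pi^\ast da$. This form is invariant under the flow, so the claim follows by integrating from $u=0$ to $u=1$.
\end{proof}

\subsection{The twists}
\label{section:Twists}

\subsubsection{}

We recall the construction of the Shafarevich--Tate, or degenerate twistor, family \cite{Kod63,Mar14,Ver15a,AR21}. Let $\omega$ be the Fubini--Study form representing $c_1(\cO_B(1))$. Choose a finite open cover $\{U_i\}$ of $B$ and $C^\infty$ forms $a_i$ of type $(1,0)$ on $U_i$ with $da_i = \omega$. The differences $a_{ij} = a_i - a_j$ are closed and of type $(1,0)$, hence holomorphic.

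\begin{definition}
For $t \in \CC$, the \emph{twist} $\pi_t : M_t \to B$ is obtained from the charts $\pi^{-1}(U_i)$ by identifying, over $U_i \cap U_j$, the point $x$ of the $j$-th chart with the point $\tau_{ta_{ij}}(x)$ of the $i$-th chart.
\end{definition}

The $M_t$ form a holomorphic family of compact complex manifolds, with $M_0 = M$. The maps $\tau_{ta_i}$ glue to a diffeomorphism
\[
\psi_t : M \longrightarrow M_t
\]
over $B$ that is biholomorphic on each fiber. We use it to identify $H^2(M_t,\QQ)$ with $\Lambda$, and the fibers of $\pi_t$ with those of $\pi$. By Lemma \ref{lemma:Translation}, the copies of $\sigma$ on the charts glue to a holomorphic symplectic form $\sigma_t$, and $\psi_t^\ast\sigma_t = \sigma + t\pi^\ast\omega$. Writing $\sigma$ and $\sigma_t$ also for the cohomology classes, we have
\begin{equation}
\label{eq:Period}
\sigma_t = \sigma + t\ell \qquad \text{in } \Lambda\otimes\CC .
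\end{equation}

\subsubsection{}

Small deformations of a compact K\"ahler manifold are K\"ahler and have the same Hodge numbers. We can thus fix $\varepsilon > 0$ such that $M_t$ is an irreducible hyperk\"ahler manifold whenever $|t| < \varepsilon$. Put
\[
\DD = \big\{ \bt = (t_1,t_2,t_3) \in \CC^3 \;\big|\; t_1+t_2+t_3 = 0, \ |t_i| < \varepsilon \big\}
\]
and, for $\bt \in \DD$,
\[
Y_\bt = M_{t_1}\times M_{t_2}, \qquad X_\bt = Y_\bt \times M_{t_3}.
\]

\subsection{The subvariety}
\label{section:Subvariety}

Since $M$ is projective, it contains an irreducible subvariety $N$ of dimension $n$ that maps onto $B$. In the setting of \S\ref{section:K3} we take $N$ to be the section. Let $B^\circ \subset B$ be a dense Zariski open set over which $\pi$ is smooth and $N$ is finite, and let $N^\circ$ be the part of $N$ over it. Over $B^\circ$, the fibration $\pi$ is a torsor under an abelian scheme $P$. Denote by $K \subset P\times_{B^\circ}P\times_{B^\circ}P$ the kernel of the addition map, and by $Z^\circ$ the image of the finite morphism
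\[
K \times_{B^\circ} N^\circ \longrightarrow (M\times_B M\times_B M)|_{B^\circ}, \qquad
\big((p_1,p_2,p_3),x\big) \longmapsto (p_1+x,\,p_2+x,\,p_3+x).
\]
Its closure $Z_0 \subset M^3$ is an irreducible subvariety of dimension $3n$. For $\bt \in \DD$ we set
\[
Z_\bt = (\psi_{t_1}\times\psi_{t_2}\times\psi_{t_3})(Z_0) \subset X_\bt .
\]

\begin{lemma}
\label{lemma:Subvariety}
The set $Z_\bt$ is an irreducible closed analytic subset of dimension $3n$. Let $b \in B^\circ$, and choose an origin in $A = \pi^{-1}(b)$. Then there is a nonempty finite set $\Sigma \subset A$ such that
\begin{equation}
\label{eq:Fiber}
Z_\bt \cap \big( Y_\bt \times \pi_{t_3}^{-1}(b) \big) = \big\{ (x_1,x_2,x_3) \in A^3 \;\big|\; x_1+x_2+x_3 \in \Sigma \big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T^\ast B$ act on $M\times_B M\times_B M$ through $a \mapsto (t_1a,t_2a,t_3a)$. As the $t_i$ add up to zero, this action preserves $Z^\circ$. Every covector is a value of a local holomorphic $1$-form, and such a form acts by a biholomorphism. Hence the action also preserves the closure $Z_0$ and its regular locus.

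It follows that, in each chart of $M_{t_1}\times_B M_{t_2}\times_B M_{t_3}$, the set $Z_\bt$ coincides with $Z_0$. So it is closed analytic of dimension $3n$. Its regular locus is the image of that of $Z_0$, which is connected, so it is irreducible. Finally, \eqref{eq:Fiber} holds with $\Sigma = \{3x \mid x \in N \cap A\}$.
\end{proof}

\section{Hodge theory}
\label{section:Hodge}

\subsection{Curves in the fibers}

\subsubsection{}

Let $q$ be the Beauville--Bogomolov form on $\Lambda$ \cite{Bea83,Fuj87}; for a K3 surface it is the intersection form. It is a nondegenerate rational symmetric bilinear form with the following two properties.
\begin{itemize}
\item There is a constant $c>0$ such that $\int_M x^{2n} = c\,q(x,x)^n$ for all $x \in \Lambda$.
\item For $|t|<\varepsilon$, the spaces $H^{i,2-i}(M_t)$ and $H^{j,2-j}(M_t)$ are $q$-orthogonal unless $i+j=2$.
\end{itemize}

\begin{lemma}
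\label{lemma:Fujiki}
There is a constant $\kappa$ such that, for every smooth fiber $A$ and every $x \in \Lambda$,
\[
\int_A x\,h^{n-1} = \kappa\, q(x,\ell).
\]
\end{lemma}

\begin{proof}
The left hand side equals $\int_M x\,h^{n-1}\ell^n$. By polarization, the integral of a product of $2n$ classes is a fixed multiple of the sum, over all ways of grouping the classes into pairs, of the products of the values of $q$ on the pairs. Now $q(\ell,\ell)=0$, because $\ell^{2n}=0$. In a nonzero term, each of the $n$ copies of $\ell$ must therefore be paired with one of the other $n$ classes, and the term equals $q(x,\ell)\,q(h,\ell)^{n-1}$.
\end{proof}

\subsubsection{}

\begin{definition}
A \emph{test curve} in $M_t$ is a smooth curve $C$ in a fiber $A = \pi_t^{-1}(b)$, with $b \in B^\circ$, that is the complete intersection of $n-1$ members of the linear system of $H^{\otimes m}|_A$ for some $m \geq 1$. For $n=1$ this means that $C=A$.
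\end{definition}

Given a test curve $C \subset M_{t_3}$, write $\iota : Y_\bt\times C \to X_\bt$ for the inclusion and $p : Y_\bt\times C \to Y_\bt$ for the projection. We will use the map
\[
\textstyle\int_C = p_\ast\iota^\ast : H^k(X_\bt,\QQ) \longrightarrow H^{k-2}(Y_\bt,\QQ).
\]
The class of $C$ is $m^{n-1}h^{n-1}\ell^n$, so this map does not depend on the test curve, up to a positive factor.

\subsection{Generic parameters}

\begin{definition}
\label{definition:Generic}
A parameter $\bt \in \DD$ is \emph{generic} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $x \in \Lambda$ that has type $(1,1)$ on $M_{t_3}$ satisfies $q(x,\ell)=0$, and
\item for $i=1,2$, every morphism of Hodge structures $H^2(M_{t_3},\QQ) \to H^2(M_{t_i},\QQ)$ sends $\ell$ to zero.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:Generic}
The parameters that are not generic lie in a countable union of proper algebraic subsets of the plane $t_1+t_2+t_3=0$.
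\end{lemma}

\begin{proof}
Let $x \in \Lambda$ satisfy $q(x,\ell) \neq 0$. By \eqref{eq:Period}, it can have type $(1,1)$ on $M_{t_3}$ only if $q(x,\sigma) + t_3\,q(x,\ell) = 0$. This is the equation of a line.

Next, let $\varphi$ be an endomorphism of $\Lambda$ with $\varphi(\ell) \neq 0$. It can be a morphism of Hodge structures from $H^2(M_{t_3},\QQ)$ to $H^2(M_{t_i},\QQ)$ only if
\[
\big(\varphi(\sigma) + t_3\,\varphi(\ell)\big) \wedge (\sigma + t_i\,\ell) = 0 \qquad \text{in } \textstyle\bigwedge^2(\Lambda\otimes\CC).
\]
Suppose that this equation held on the whole plane, on which $(t_i,t_3)$ are coordinates. For every $t_3$, the vector $\varphi(\sigma) + t_3\,\varphi(\ell)$ would be a multiple of both $\sigma$ and $\sigma+\ell$. These two are linearly independent, so the vector would vanish for every $t_3$, contradicting $\varphi(\ell) \neq 0$.

There are only countably many $x$ and $\varphi$ to consider.
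\end{proof}

\begin{proposition}
\label{proposition:DegreeFour}
Let $\bt$ be generic, and let $C \subset M_{t_3}$ be a test curve. Then $\int_C u = 0$ for every Hodge class $u \in H^4(X_\bt,\QQ)$.
\end{proposition}

\begin{proof}
The factors have no cohomology in degree one. So the only K\"unneth components of $u$ that contribute to $\int_C u$ are
\[
u_i \in H^2(M_{t_i},\QQ)\otimes H^2(M_{t_3},\QQ), \qquad i=1,2.
\]
Each $u_i$ is a Hodge class. By the second property of $q$, the formula
\[
\varphi_i(x) = \big(\operatorname{id}\otimes\, q(-,x)\big)(u_i)
\]
defines a morphism of Hodge structures $\varphi_i : H^2(M_{t_3},\QQ) \to H^2(M_{t_i},\QQ)$. Lemma \ref{lemma:Fujiki} shows that the two components of $\int_C u$ in $H^2(M_{t_1},\QQ)\oplus H^2(M_{t_2},\QQ)$ are multiples of $\varphi_1(\ell)$ and $\varphi_2(\ell)$. Both vanish by Definition \ref{definition:Generic}(b).
\end{proof}

\subsection{The class of the subvariety}

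Proposition \ref{proposition:DegreeFour} does not extend to Hodge classes of all degrees.

\begin{proposition}
\label{proposition:ClassOfZ}
Let $\bt \in \DD$, and let $C \subset M_{t_3}$ be a test curve. Then $Z_\bt \cap (Y_\bt\times C)$ is nonempty and finite over $Y_\bt$, and $\int_C [Z_\bt] \neq 0$.
\end{proposition}

\begin{proof}
By \eqref{eq:Fiber}, the intersection is a disjoint union of copies of $A\times C$, one for each element of $\Sigma$, and $p$ is injective on each of them. Their dimension is
\[
n+1 = 3n + (4n+1) - 6n,
\]
so the intersection is proper. Hence $\iota^\ast[Z_\bt]$ is a combination of their classes with positive coefficients, and $\int_C[Z_\bt]$ is the class of a nonzero effective cycle on $Y_\bt$. On a compact K\"ahler manifold such a class is nonzero.
\end{proof}

\section{The obstruction}
\label{section:Obstruction}

\subsection{Theta divisors of class zero}

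For the Chern character of a vector bundle, vanishing in degree four does imply vanishing in all degrees. The reason is that the failure of a square matrix to be invertible is detected by a single function.

We use the following theorem of Faltings \cite{Fal93} (see also \cite{Ses93}): \emph{if $G$ is a semistable vector bundle on a smooth connected projective curve $C$, then there is a nonzero vector bundle $V$ on $C$ such that $H^0(C,G\otimes V) = H^1(C,G\otimes V) = 0$.}

\begin{proposition}
\label{proposition:Theta}
Let $Y$ be a compact connected K\"ahler manifold, $C$ a smooth connected projective curve, and $p : Y\times C \to Y$ the projection. Let $E$ be a nonzero vector bundle on $Y\times C$, and write $E_y$ for its restriction to $\{y\}\times C$. Suppose that $p_\ast\ch_2(E) = 0$ in $H^2(Y,\QQ)$, and that $E_{y_0}$ is semistable of degree zero for one point $y_0 \in Y$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
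\item there is a nonzero vector bundle $V$ on $C$ such that $Rp_\ast(E\otimes V) = 0$;
\item $p_\ast\ch(E) = 0$ in $H^\ast(Y,\QQ)$; and
\item for every $y \in Y$, a section of $E_y$ that vanishes at a point vanishes identically.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $V \neq 0$ such that $E_{y_0}\otimes V$ has no cohomology. As $E_{y_0}$ has degree zero, Riemann--Roch gives $\chi(C,V)=0$. In other words, $\ch(V)\td(C) = \rk V$.

By semicontinuity and the compactness of $Y$, there is an effective divisor $D$ on $C$ such that $H^1(C,E_y\otimes V(D))=0$ for all $y$. Then
\[
\delta : K^0 = p_\ast\big(E\otimes V(D)\big) \longrightarrow K^1 = p_\ast\big(E\otimes V(D)|_{Y\times D}\big)
\]
is a map of vector bundles representing $Rp_\ast(E\otimes V)$. The kernel and cokernel of its fiber at $y$ are $H^0(C,E_y\otimes V)$ and $H^1(C,E_y\otimes V)$. The Grothendieck--Riemann--Roch formula, which in this setting follows from \cite{AS71} or \cite{OTT85}, reads
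\begin{equation}
\label{eq:GRR}
\ch(K^0) - \ch(K^1) = p_\ast\big(\ch(E)\ch(V)\td(C)\big) = (\rk V)\; p_\ast\ch(E).
\end{equation}

The map $\delta$ is an isomorphism at $y_0$. So $K^0$ and $K^1$ have the same rank, and $\det\delta$ is a section of $\det K^1\otimes(\det K^0)^{-1}$ that is not identically zero. By \eqref{eq:GRR}, its divisor has class $-(\rk V)\,p_\ast\ch_2(E) = 0$. Since $Y$ is K\"ahler, this divisor is empty, and $\delta$ is an isomorphism everywhere. This proves (i), and (ii) then follows from \eqref{eq:GRR}.

For (iii), a nonzero section of $E_y$ vanishing at $x \in C$ would give an injection $V(x) \to E_y\otimes V$. The source has Euler characteristic $\rk V > 0$, and thus a nonzero section. The target has none.
\end{proof}

\subsection{Semistability on a general fiber}

To apply Proposition \ref{proposition:Theta} we need one semistable member of the family. It comes from the usual argument with relative Harder--Narasimhan filtrations (cf.\ \cite[\S2.3]{HL10}), which we spell out because $M_{t_3}$ is not projective. Degrees on the fibers are computed with respect to $h$.

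\begin{lemma}
\label{lemma:Semistable}
Let $\bt$ be generic, and let $G$ be a nonzero vector bundle on $M_{t_3}$. For all $b \in B^\circ$ outside a meager subset, the restriction $G_b$ of $G$ to the fiber over $b$ is semistable of degree zero.
\end{lemma}

\begin{proof}
By Definition \ref{definition:Generic}(a) and Lemma \ref{lemma:Fujiki}, every line bundle on $M_{t_3}$ has degree zero on the smooth fibers. In particular, $\deg G_b = 0$.

If $G_b$ is not semistable, let $G'_b \subset G_b$ be its maximal destabilizing subsheaf. It has positive slope, and it contains every subsheaf of $G_b$ of the same slope. Suppose that the lemma fails. There being countably many Hilbert polynomials, we can then find a nonmeager set $\Omega \subset B^\circ$ on which $G_b$ is not semistable and $G_b/G'_b$ has a fixed Hilbert polynomial.

Let $Q \to B$ be the relative Douady space \cite{Pou69} of quotients of the sheaves $G_b$ with this Hilbert polynomial. Here we polarize each chart of $M_{t_3}$ by $H$. On a fiber, the polarizations coming from two charts differ by the action of a connected group, so they give the same Hilbert polynomials. Locally over $B$, the map $\pi_{t_3}$ is projective and $G$ is a quotient of a sum of copies of a power of $H$. Locally over $B$, then, $Q$ is a closed analytic subspace of the product of the base with a projective Quot scheme. Hence $Q \to B$ is proper.

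For $b \in \Omega$, the fiber $Q_b$ is a single point. Indeed, a subsheaf of $G_b$ with the Hilbert polynomial of $G'_b$ has the same slope as $G'_b$, so it is contained in $G'_b$, and so it is equal to it. As $\Omega$ lies in no proper analytic subset of $B$, some reduced irreducible component $Q'$ of $Q$ maps onto $B$, and $Q' \to B$ is generically finite of degree one. That is, it is an isomorphism over a dense Zariski open set $U \subset B^\circ$.

Let $\mathcal{G}$ be the universal quotient on $M_{t_3}\times_B Q'$, and let $\mu$ be the projection of this space to $M_{t_3}$. Since $\mu$ is proper, the sheaf
\[
G' = \ker\big(G \longrightarrow \mu_\ast\mathcal{G}\big)
\]
is coherent. Over $U$ it is the universal subsheaf, which is flat over $U$ and restricts to $G'_b$ for $b \in \Omega\cap U$. The line bundle $\det G'$ thus has positive degree on these fibers, contradicting the first sentence of the proof.
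\end{proof}

\subsection{Statement of the main theorem}

Recall our data: a projective irreducible hyperk\"ahler manifold $M$ of dimension $2n$ with a Lagrangian fibration over $\PP^n$, the hyperk\"ahler manifolds $X_\bt = M_{t_1}\times M_{t_2}\times M_{t_3}$ of \S\ref{section:Twists}, and the subvarieties $Z_\bt \subset X_\bt$ of \S\ref{section:Subvariety}. By Lemma \ref{lemma:Generic}, a very general $\bt \in \DD$ is generic.

\begin{theorem}
\label{theorem:Main}
Let $\bt \in \DD$ be generic, and write $X = X_\bt$ and $Z = Z_\bt$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ is not an irreducible component of the zero locus of any section of a vector bundle on $X$. In particular, $I_Z$ is not a quotient of a vector bundle.
\item The class $[Z]$ does not lie in the $\QQ$-subalgebra of $H^\ast(X,\QQ)$ generated by the Chern classes of vector bundles.
\item The sheaf $\cO_Z$ does not lie in the smallest triangulated subcategory of $D^b_{\mathrm{coh}}(X)$ that contains the vector bundles and is closed under direct summands.
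\end{enumerate}
\end{theorem}

Theorem \ref{theorem:K3} is contained in the case $n=1$. Theorem \ref{theorem:Higher} follows because there are generic parameters arbitrarily close to the origin.

\section{The proof}
\label{section:Proof}

\subsection{Test curves adapted to a bundle}

Fix a generic parameter $\bt$, drop it from the notation for $X$, $Y$ and $Z$, and fix a point $y_0 \in Y$. Given a nonzero vector bundle $E$ on $X$, we say that a test curve $C \subset M_{t_3}$ is \emph{adapted} to $E$ if $\iota^\ast E$ satisfies the three conclusions of Proposition \ref{proposition:Theta}.

\begin{proposition}
\label{proposition:Adapted}
Let $E$ be a nonzero vector bundle on $X$. For all $b \in B^\circ$ outside a meager subset, every dense Zariski open subset of $A = \pi_{t_3}^{-1}(b)$ meets a test curve $C \subset A$ that is adapted to $E$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lemma:Semistable} to the restriction $G$ of $E$ to $\{y_0\}\times M_{t_3}$, and take $b$ such that $G|_A$ is semistable of degree zero. If $n=1$, let $C=A$. If $n>1$, we use the restriction theorem of Mehta--Ramanathan in the form given by Flenner \cite{Fle84}: on a complex projective manifold, a semistable bundle remains semistable on a general complete intersection curve of hypersurfaces of sufficiently large degree $m$. We can choose such a curve $C$ so that it meets the given open set.

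In both cases $G|_C$ is semistable of degree zero. Moreover $\ch_2(E)$ is a Hodge class, so $p_\ast\ch_2(\iota^\ast E) = \int_C\ch_2(E)$ vanishes by Proposition \ref{proposition:DegreeFour}. The hypotheses of Proposition \ref{proposition:Theta} are therefore satisfied.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:Main}}

\subsubsection{Zero loci.}

Suppose that $Z$ is an irreducible component of the zero locus of a section $s$ of $E$, and let $W$ be the union of the other components. The variety $Z$ is irreducible and maps onto $B$, so the image of $Z\setminus W$ in $B$ contains a nonempty open set. By Baire's theorem, this image contains a point $b \in B^\circ$ for which the conclusion of Proposition \ref{proposition:Adapted} holds.

Let $Z_b$ be the projective variety \eqref{eq:Fiber}. Each of its components maps onto $A$ under the third projection, and $Z_b\setminus W$ is a nonempty Zariski open subset of it. The image of $Z_b\setminus W$ in $A$ thus contains a dense Zariski open set. We obtain a test curve $C \subset A$ adapted to $E$, together with a point
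\[
(y,x) \in Z\setminus W, \qquad y \in Y, \quad x \in C .
\]
The restriction of $s$ to $\{y\}\times C$ vanishes at $x$. By Proposition \ref{proposition:Theta}(iii) it vanishes identically, so that $\{y\}\times C \subset Z\cup W$. This curve is irreducible and is not contained in $W$, so it lies in $Z$. That is impossible, because $Z\cap(Y\times C)$ is finite over $Y$ (Proposition \ref{proposition:ClassOfZ}). Together with \S\ref{section:Consequences}, this proves (i).

\subsubsection{Chern classes.}

Let $R \subset H^\ast(X,\QQ)$ be the $\QQ$-linear span of the Chern characters of vector bundles. It is a subalgebra, since $\ch$ is multiplicative. It is also graded, since the Adams operation of index $k$ preserves it and acts on $H^{2i}$ as multiplication by $k^i$. By Newton's identities, $R$ is the subalgebra generated by the Chern classes of vector bundles.

The kernel of $\int_C$ is the same for all test curves. By Propositions \ref{proposition:Adapted} and \ref{proposition:Theta}(ii), it contains $\ch(E)$ for every vector bundle $E$, and hence it contains $R$. By Proposition \ref{proposition:ClassOfZ}, it does not contain $[Z]$. This proves (ii).

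\subsubsection{Complexes.}

Suppose that $\cO_Z$ could be built from vector bundles by shifts, cones and direct summands. Only finitely many bundles would be involved; let $E$ be their direct sum. Choose a test curve $C$ adapted to $E$, and a bundle $V$ as in Proposition \ref{proposition:Theta}(i). The exact functor
\[
\Phi : D^b_{\mathrm{coh}}(X) \longrightarrow D^b_{\mathrm{coh}}(Y), \qquad \Phi(F) = Rp_\ast\big(L\iota^\ast F\otimes V\big),
\]
annihilates $E$, and so it would annihilate $\cO_Z$. But by Proposition \ref{proposition:ClassOfZ}, the complex $L\iota^\ast\cO_Z\otimes V$ is nonzero and its support is finite over $Y$. Direct image by a finite map is exact and faithful, so $\Phi(\cO_Z) \neq 0$. This proves (iii), and with it the theorem. \qed

\begin{remark}
The support of the cokernel of a map of vector bundles $E_1 \to E_0$ is the zero locus of its exterior power of order $\rk E_0$. By (i), no coherent sheaf with support $Z$ has even a two-term presentation by vector bundles.
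\end{remark}

\subsection{Proof of the corollaries}

\subsubsection{}

For Corollary \ref{corollary:Density} we use Verbitsky's description of orbit closures in period domains \cite{Ver15b}, as corrected in its erratum. For the K3 lattice $\Gamma$ it includes the following statement: \emph{if the real plane spanned by the real and imaginary parts of a period contains no nonzero rational vector, then the $O(\Gamma)$-orbit of that period is dense in the period domain.}

Take $M=S$ as in \S\ref{section:K3}. By \eqref{eq:Period}, a nonzero vector in the period plane of $S_t$ has the form
\[
x = \lambda\sigma + \overline{\lambda}\,\overline{\sigma} + 2\operatorname{Re}(\lambda t)\,\ell, \qquad \lambda \in \CC^\times .
\]
The classes $\sigma$, $\overline\sigma$ and $\ell$ are linearly independent, so $x$ determines $\lambda$ and confines $t$ to a real line. Hence the period plane contains no nonzero rational vector once $t$ avoids countably many real lines. By Lemma \ref{lemma:Generic} and Baire's theorem, there is a generic $\bt$ such that the periods of all three surfaces $S_{t_i}$ have dense orbits.

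Let $S'_1$, $S'_2$ and $S'_3$ be any K3 surfaces. By the local Torelli theorem, $S'_i$ has arbitrarily small deformations whose period lies in the orbit of the period of $S_{t_i}$. By the global Torelli theorem, these deformations are isomorphic to $S_{t_i}$ (see \cite[Chapters 6 and 7]{Huy16} for both theorems). Thus $S'_1\times S'_2\times S'_3$ has arbitrarily small deformations isomorphic to $X_\bt$. \qed

\subsubsection{}

For Corollary \ref{corollary:Dimensions}, let $X$ be a sixfold as in Theorem \ref{theorem:K3}. If $d$ is even, multiply it by $(d-6)/2$ further K3 surfaces. If $d \geq 9$ is odd, multiply it by a smooth hypersurface of degree $d-4$ in $\PP^{d-5}$. The product is simply connected and K\"ahler, has trivial canonical bundle, and contains $X$ as a closed submanifold. By \S\ref{section:Consequences}, it does not have the resolution property. \qed

\end{document}
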